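\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{independence}{Independence Lemma}
\newtheorem*{igusa}{Igusa's Theorem}
\newtheorem*{weil}{Weil Bound}
\newtheorem*{classbound}{Isogeny Class Bound}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dynamically distinguishing quadratic polynomials]{Dynamically distinguishing quadratic polynomials over a fixed finite field}
\author{Claude}
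\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a finite field of odd order $q$, the polynomials $x^2+a$ define $q$ dynamical systems. When $q$ is a prime other than $17$, these systems are conjectured to be pairwise non-isomorphic. The best known lower bound for the number of isomorphism classes has been $q^{1/4+o(1)}$. We prove that there are at least $q^{5/8+o(1)}$ classes, and that two parameters chosen at random give isomorphic systems with probability at most $q^{-5/8+o(1)}$. The proof shows that the system determines the trace of Frobenius of a Legendre elliptic curve up to sign, which gives the exponent $1/2$. To pass this square-root barrier, we use isogenies of small degree and character sums on modular curves to show that the shape of the critical orbit cuts a typical isogeny class into many pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

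Let $q$ be a power of an odd prime $p$. A polynomial $f\in\F_q[x]$ defines a dynamical system on $\F_q$, whose \emph{functional graph} has vertex set $\F_q$ and one edge $x\to f(x)$ for each $x$. Two such graphs are isomorphic exactly when some permutation of $\F_q$ conjugates one map to the other. Every quadratic polynomial is conjugate by an affine map to some
\[
f_a(x)=x^2+a,\qquad a\in\F_q,
\]
and we write $\Gamma_a$ for the functional graph of $f_a$. Let $N(q)$ be the number of isomorphism classes among the graphs $\Gamma_a$.

Does the unlabeled graph $\Gamma_a$ remember $a$? Gilbert, Kolesar, Reiter, and Storey \cite[Conjecture~C]{GKRS} conjectured that $N(p)=p$ for every odd prime $p\neq17$. Mans, Sha, Shparlinski, and Sutantyo \cite{MSSS19} verified this for $p\leq10^5$. In characteristic two the answer is very different: Bach and Bridy \cite{BB} showed that quadratic polynomials over $\F_{2^n}$ have only $2^{o(n)}$ functional graphs. For odd $q$, Konyagin, Luca, Mans, Mathieson, Sha, and Shparlinski \cite[Theorem~2.8]{Ketal} proved that
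\[
N(q)\geq q^{1/4+o(1)}.
\]
To our knowledge this exponent has not been improved since. See \cite{OS} for related counts in other families.

Bridy and Garton \cite{BG} call a set of polynomials \emph{dynamically distinguishable} if the functional graphs of its members are pairwise non-isomorphic. They approached the conjecture by holding the polynomials fixed and letting the prime vary. Using the Galois theory of periodic points, they found for every $k\geq2$ and $\epsilon>0$ arbitrarily large sets of polynomials $x^k+m\in\Z[x]$ that are dynamically distinguishable modulo a proportion at least $1-\epsilon$ of the primes.

Here we return to the original question, in which the field is fixed. Let
\[
P(q)=\left|\left\{(a,b)\in\F_q^2\mid\Gamma_a\simeq\Gamma_b\right\}\right|.
\]
In Section~\ref{final} we prove the following theorem. All implied constants in this paper are absolute.

\begin{theorem}\label{main}
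For every odd prime power $q$,
\[
P(q)\ll q^{11/8}(\log q)^5
\qquad\text{and}\qquad
N(q)\gg\frac{q^{5/8}}{(\log q)^5}.
\]
\end{theorem}

\noindent The conjecture itself, which predicts the exponent $1$ in both estimates, remains open. In the setting of \cite{BG}, the bound on $P(q)$ gives a power saving in the number of exceptional primes, on average over the polynomials.

\begin{corollary}\label{average}
Let $M\geq2$ and $B\geq T\geq2$ be integers. On average over $(m_1,\ldots,m_M)\in\{1,\ldots,B\}^M$, the number of primes $p\leq T$ modulo which two of $x^2+m_1,\ldots,x^2+m_M$ have isomorphic functional graphs is $O\left(M^2T^{3/8}(\log T)^4\right)$.
\end{corollary}

The proof uses two kinds of graph invariants. The first comes from \cite{Ketal}: walk along the orbit of the critical point $0$, and record at each step whether the negative of the current vertex has a preimage. The second is a statistic of the whole graph, which we illustrate now. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. For $\lambda\neq0,1$, let $E_\lambda$ be the Legendre elliptic curve
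\[
y^2=x(x-1)(x-\lambda),
\]
and if $\lambda\in\F_q$, let $t(\lambda)=q+1-|E_\lambda(\F_q)|$ be its trace of Frobenius.

\begin{example}\label{half}
The vertex $x$ of $\Gamma_a$ has in-degree $1+\chi(x-a)$, and $\pm x$ are the only vertices with an edge to $f_a(x)$. So the sum
\begin{equation}\label{S}
S(a)=\sum_{x\in\F_q}\chi(x-a)\,\chi(-x-a)\,\chi(-f_a(x)-a)
\end{equation}
can be read from the unlabeled graph. We will see in Theorem~\ref{invariants} that
\begin{equation}\label{trace}
S(a)=-1-\chi(-2a)\,t(-a/2)\qquad\text{for }a\neq0,-2.
\end{equation}
For instance, the exception at $q=17$ is $\Gamma_{11}\simeq\Gamma_{14}$. Here $S(11)=S(14)=-7$, and the curves $E_3$ and $E_{10}$ both have $24$ points. An isogeny class over $\F_q$ contains at most $q^{1/2+o(1)}$ curves, so no graph occurs for more than $q^{1/2+o(1)}$ values of $a$. Hence $N(q)\geq q^{1/2+o(1)}$.
\end{example}

Counting configurations in $\Gamma_a$ by counting points on curves is a known technique; see Heath-Brown \cite{HB}. Traces of elliptic curves also appear in \cite{MSSS23}, where they count leaves in graphs generated by several quadratic polynomials.

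The exponent $1/2$ is a barrier for each kind of invariant on its own. The number of points on a curve of bounded genus takes only $O(\sqrt q)$ values. Likewise, the Weil bound can show that every one of $K$ equally likely patterns occurs only if $q/K$ exceeds an error term of size at least $\sqrt q$. To go further, we must show that the first invariant varies inside the level sets of the second. These level sets have about $\sqrt q$ elements, which is no more than that error term. We proceed as follows.

\begin{itemize}
\item In Section~\ref{graphs}, we show that $\Gamma_a$ determines $|t(-a/2)|$ and the values $\chi(G_j(a))$ for a sequence of polynomials $G_j$ of degree $2^j$.
\item In Section~\ref{modular}, we consider pairs of parameters whose elliptic curves are joined by a cyclic isogeny of a given degree. These pairs lie on a modular curve with about $q$ rational points, where the Weil bound is effective. Theorem~\ref{oncurve} shows that when the degree is small, few of the pairs agree in all the values $\chi(G_j)$.
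\item In Section~\ref{isogenies}, we show that a large subset of a typical isogeny class must contain many pairs joined by isogenies of small degree. This step is in the spirit of van der Corput's inequality and of amplification over class groups \cite{DFI}, with isogenies playing the role of shifts.
\item In Section~\ref{final}, we compare these upper and lower bounds. The result is Theorem~\ref{general}, a general estimate for quadratic characters on isogeny classes, from which Theorem~\ref{main} follows.
\end{itemize}

\section{Invariants of quadratic functional graphs}\label{graphs}

An isomorphism $\Gamma_a\to\Gamma_b$ is a permutation $\theta$ of $\F_q$ with $\theta\circ f_a=f_b\circ\theta$. It need not respect addition or multiplication, but it does respect two features of the field.

\begin{lemma}\label{respect}
If $\theta\colon\Gamma_a\to\Gamma_b$ is an isomorphism, then $\theta(0)=0$, and for all $x\in\F_q$,
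\[
\chi(\theta(x)-b)=\chi(x-a)\qquad\text{and}\qquad\theta(-x)=-\theta(x).
\]
\end{lemma}

\begin{proof}
The map $\theta$ carries $f_a^{-1}(x)$ onto $f_b^{-1}(\theta(x))$. These sets have $1+\chi(x-a)$ and $1+\chi(\theta(x)-b)$ elements, which gives the first identity. Applying the same observation to the fiber over $f_a(x)$ gives
\[
\{\theta(x),\theta(-x)\}=\{\theta(x),-\theta(x)\}.
\]
If $x=0$, the left side has one element, so $\theta(0)=0$. If $x\neq0$, then $\theta(-x)\neq\theta(x)$, so $\theta(-x)=-\theta(x)$.
\end{proof}

Write $f_a^j$ for the $j$th iterate of $f_a$. For $j\geq1$, set
\[
G_j(a)=-f_a^{j+1}(0)-a.
\]
This is a polynomial in $a$ of degree $2^j$; for example, $G_1(a)=-a(a+2)$.

\begin{theorem}\label{invariants}
Suppose that $a,b\in\F_q\setminus\{0,-2\}$ and $\Gamma_a\simeq\Gamma_b$. Then
\[
|t(-a/2)|=|t(-b/2)|\qquad\text{and}\qquad\chi(G_j(a))=\chi(G_j(b))\quad\text{for all }j\geq1.
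\]
\end{theorem}

\begin{proof}
Let $\theta\colon\Gamma_a\to\Gamma_b$ be an isomorphism. By Lemma~\ref{respect}, it sends $-f_a^{j+1}(0)$ to $-f_b^{j+1}(0)$, and therefore $\chi(G_j(a))=\chi(G_j(b))$.

The same lemma shows that the term of \eqref{S} indexed by $x$ equals the term of $S(b)$ indexed by $\theta(x)$. Thus $S(a)=S(b)$, and it remains to prove \eqref{trace}. Collecting terms by the value of $u=x^2$, we have
\[
S(a)=\sum_{x\in\F_q}\chi\left((x^2-a^2)(x^2+2a)\right)
=\sum_{u\in\F_q}(1+\chi(u))\,\chi\left((u-a^2)(u+2a)\right).
\]
The monic quadratic $(u-a^2)(u+2a)$ has distinct roots, so its character sum is $-1$. In the remaining sum, substitute $u=-2az$ and put $\lambda=-a/2$. This gives
\[
\sum_{u\in\F_q}\chi\left(u(u+2a)(u-a^2)\right)
=\chi(-2a)\sum_{z\in\F_q}\chi\left(z(z-1)(z-\lambda)\right)
=-\chi(-2a)\,t(\lambda).\qedhere
\]
\end{proof}

\begin{definition}\label{pattern}
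Let $n\geq1$. Polynomials $Q_1,\ldots,Q_n$ in one variable over $\F_q$ are \emph{independent} if, for every nonempty $J\subseteq\{1,\ldots,n\}$, the product $Q_J=\prod_{j\in J}Q_j$ is not the square of a polynomial over $\Fbar$. Their \emph{total degree} is $\sum_j\deg Q_j$. The \emph{pattern} of $\lambda\in\F_q$ with respect to these polynomials is
\[
\pi(\lambda)=\left(\chi(Q_1(\lambda)),\ldots,\chi(Q_n(\lambda))\right).
\]
\end{definition}

Besides their degrees, we need only one fact about the $G_j$. It is \cite[Lemma~2.4]{Ketal} (Lemma~4 in the arXiv version), where $G_j$ is denoted $G_{j,-1}$.

\begin{independence}
For every odd $q$ and every $n\geq1$, the polynomials $G_1,\ldots,G_n$ are independent.
\end{independence}

\section{Quadratic characters on modular curves}\label{modular}

In this section we compare the patterns of two parameters whose Legendre curves are isogenous. We first recall how isogenies act on these parameters; see \cite{Silverman} and \cite{KM} for background.

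Let $Y=\mathbb{P}^1\setminus\{0,1,\infty\}$, and let $K$ be an algebraically closed field containing $\F_q$. A \emph{marking} of an elliptic curve over $K$ is an ordered basis of its $2$-torsion. We mark $E_\lambda$ by $(0,0)$ and $(1,0)$. Any marked curve can be written as
\begin{equation}\label{model}
y^2=(x-e_1)(x-e_2)(x-e_3),\qquad\text{with marking }(e_1,0),\ (e_2,0).
\end{equation}
It is isomorphic, as a marked curve, to $E_\lambda$ for exactly one $\lambda\in Y(K)$, namely $\lambda=(e_3-e_1)/(e_2-e_1)$. The isomorphism is unique up to sign.

Let $m$ be a positive integer prime to $2q$. A \emph{pair of level $m$} is a pair $(\lambda,C)$, where $\lambda\in Y(K)$ and $C\subseteq E_\lambda(K)$ is a cyclic subgroup of order $m$. Since $m$ is odd, $E_\lambda/C$ inherits a marking, and we denote its parameter by $\lambda/C$. Thus there is a separable isogeny
\[
\varphi_C\colon E_\lambda\to E_{\lambda/C},
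\]
unique up to sign, that has kernel $C$ and preserves markings. Its dual also preserves markings, because multiplication by $m$ fixes the $2$-torsion. The kernel of the dual is $\varphi_C(E_\lambda[m])$, so
\[
w(\lambda,C)=\left(\lambda/C,\ \varphi_C(E_\lambda[m])\right)
\]
defines an involution on the pairs of level $m$.

We call $(\lambda,C)$ \emph{rational} if $\lambda\in\F_q$ and $C$ is stable under the Galois group of $\Fbar/\F_q$. In that case $E_\lambda/C$ has a model \eqref{model} with $e_1,e_2,e_3\in\F_q$ that is isogenous to $E_\lambda$ over $\F_q$. This model is the quadratic twist of $E_{\lambda/C}$ by $e_2-e_1$. Hence
\begin{equation}\label{sametrace}
\lambda/C\in\F_q\qquad\text{and}\qquad|t(\lambda/C)|=|t(\lambda)|.
\end{equation}
By uniqueness, every Galois conjugate of $\varphi_C$ is $\pm\varphi_C$. In particular, $w(\lambda,C)$ is again rational.

Pairs of level $m$ are classified by the reduction of the modular curve of level $\Gamma(2)\cap\Gamma_0(m)$. We use the following standard properties of this curve \cite{Igusa,DR,KM}. Write $\psi(m)=m\prod_{\ell\mid m}(1+1/\ell)$, where $\ell$ runs over primes.

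\begin{igusa}
Let $m$ be prime to $2q$. There is a smooth, geometrically irreducible affine curve $Y_m$ over $\F_q$ whose $K$-points are the pairs of level $m$ and whose $\F_q$-points are the rational pairs. The map $w$ is an automorphism of $Y_m$ over $\F_q$. The map
\[
\alpha\colon Y_m\to Y,\qquad(\lambda,C)\mapsto\lambda,
\]
is finite \'etale of degree $\psi(m)$, and is tamely ramified above $0$, $1$, and $\infty$.
\end{igusa}

\noindent It follows that $\beta=\alpha\circ w$, which sends $(\lambda,C)$ to $\lambda/C$, is also finite \'etale of degree $\psi(m)$. Suppose the smooth completion of $Y_m$ has genus $g$ and has $r$ geometric points outside $Y_m$. The Riemann--Hurwitz formula and the inequality $r\geq3$ give
\begin{equation}\label{genus}
2g-2+r=\psi(m)\qquad\text{and}\qquad2g\leq\psi(m).
\end{equation}

We will also use the Riemann hypothesis for curves, in the following form (see \cite{Deligne}).

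\begin{weil}
Let $U$ be a curve over $\F_q$ obtained by removing $s\geq1$ geometric points from a smooth, projective, geometrically irreducible curve of genus $g$. Then $|U(\F_q)|\leq q+1+2g\sqrt q$. If $h\in\F_q(U)$ has no zeros or poles on $U$ and is not a square in $\Fbar(U)$, then
\[
\Bigg|\sum_{y\in U(\F_q)}\chi(h(y))\Bigg|\leq(2g-2+s)\sqrt q.
\]
\end{weil}

To apply this bound, we must know when a function of the form $(Q\circ\alpha)(Q\circ\beta)$ can be a square. Call a finite set $Z\subseteq Y(\Fbar)$ \emph{$m$-stable} if $\alpha^{-1}(Z)=\beta^{-1}(Z)$ in $Y_m(\Fbar)$. The supersingular parameters form such a set, and the next lemma shows that there is no other nonempty example. The lemma is a special case of a theorem of Krishnamoorthy \cite{Krishnamoorthy}, which extends work of Hallouin and Perret \cite{HP}; see also \cite{Bellaiche}. We include a short proof.

\begin{lemma}\label{stable}
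If $m>1$ is prime to $2q$, then there is at most one nonempty $m$-stable set.
\end{lemma}

\begin{proof}
The set-theoretic difference of two $m$-stable sets is $m$-stable. So if the lemma fails, there are two disjoint nonempty $m$-stable sets $Z$ and $Z'$. The function
\[
u(\lambda)=\prod_{z\in Z}(\lambda-z)^{|Z'|}\prod_{z\in Z'}(\lambda-z)^{-|Z|}
\]
is nonconstant and has no zero or pole at $0$, $1$, or $\infty$. Since $\alpha$ and $\beta$ are finite, they send the points outside $Y_m$ in its completion to $\{0,1,\infty\}$. Since they are \'etale and $Z,Z'$ are $m$-stable, $u\circ\alpha$ and $u\circ\beta$ have the same divisor on the completion. Their ratio is therefore an element of $\Fbar^\times$, hence a root of unity. So some positive power $v$ of $u$ satisfies $v\circ\alpha=v\circ\beta$. That is, $v(\lambda/C)=v(\lambda)$ for every pair of level $m$, over any $K$.

Take $\lambda$ transcendental over $\F_q$. Choose cyclic subgroups $C_1\subset C_2\subset\cdots$ of $E_\lambda$ with $|C_i|=m^i$, and put $\lambda_i=\lambda/C_i$. Then $\lambda_{i+1}=\lambda_i/\varphi_{C_i}(C_{i+1})$, so $v$ takes the same value at every $\lambda_i$. As $v$ is nonconstant, $\lambda_i=\lambda_j$ for some $i<j$. Thus $E_{\lambda_i}$ has a separable endomorphism of degree $m^{j-i}>1$ with cyclic kernel, and this cannot be multiplication by an integer. But $E_\lambda$ has transcendental $j$-invariant, so its endomorphism ring is $\Z$, as is that of the isogenous curve $E_{\lambda_i}$. This is a contradiction.
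\end{proof}

\begin{theorem}\label{oncurve}
Let $Q_1,\ldots,Q_n$ be independent polynomials of total degree $D$, and let $m>1$ be prime to $2q$. Let $R(m)$ be the number of rational pairs $(\lambda,C)$ of level $m$ with $\pi(\lambda)=\pi(\lambda/C)$. Then
\[
R(m)\ll\frac{q}{2^n}+\psi(m)D\sqrt q.
\]
\end{theorem}

\begin{proof}
Let $U$ be the complement in $Y_m$ of the zeros of all the functions $Q_j\circ\alpha$ and $Q_j\circ\beta$. We have removed at most $2\psi(m)D$ geometric points. By \eqref{genus}, the quantity $2g-2+s$ in the Weil Bound for $U$ is at most $3\psi(m)D$.

For $J\subseteq\{1,\ldots,n\}$, let $h_J=(Q_J\circ\alpha)(Q_J\circ\beta)$, where $Q_\emptyset=1$. If $y\in U(\F_q)$, then
\[
\frac1{2^n}\sum_J\chi(h_J(y))=\prod_{j=1}^n\frac{1+\chi(Q_j(\alpha(y)))\,\chi(Q_j(\beta(y)))}{2}.
\]
This is $1$ when $\alpha(y)$ and $\beta(y)$ have the same pattern, and $0$ otherwise. Therefore
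\begin{equation}\label{expand}
R(m)\leq2\psi(m)D+\frac1{2^n}\sum_J\sum_{y\in U(\F_q)}\chi(h_J(y)).
\end{equation}

We claim that $h_J$ is a square in $\Fbar(U)$ for at most eight sets $J$. Let $Z_J\subseteq\Fbar$ be the set of roots of $Q_J$ of odd multiplicity. If $Z_J=Z_{J'}$, then the product of the $Q_j$ over the symmetric difference of $J$ and $J'$ is a square over $\Fbar$, so $J=J'$ by independence. Because $\alpha$ and $\beta$ are \'etale, every $y\in Y_m(\Fbar)$ satisfies
\[
\ord_y h_J=\ord_{\alpha(y)}Q_J+\ord_{\beta(y)}Q_J.
\]
So if $h_J$ is a square, then $Z_J\setminus\{0,1\}$ is $m$-stable. Lemma~\ref{stable} leaves at most two possibilities for this set, counting the empty set, and there are four possibilities for $Z_J\cap\{0,1\}$. This proves the claim.

For these $J$ we bound the inner sum of \eqref{expand} by $|U(\F_q)|$, and for all other $J$ we use the character sum estimate. We obtain
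\[
R(m)\leq2\psi(m)D+\frac{8}{2^n}\left(q+1+\psi(m)\sqrt q\right)+3\psi(m)D\sqrt q.
\]
Since $D\geq1$, the theorem follows.
\end{proof}

\section{Small isogenies within isogeny classes}\label{isogenies}

We now produce the rational pairs to which Theorem~\ref{oncurve} will be applied. For each integer $\tau$ with $0\leq\tau\leq2\sqrt q$, let
\[
\Lambda_\tau=\left\{\lambda\in Y(\F_q)\mid|t(\lambda)|=\tau\right\}.
\]
By Hasse's theorem, these sets partition $Y(\F_q)$. Their sizes are controlled by the following estimate. It combines the count of curves of given trace, due to Deuring, Waterhouse, and Schoof \cite[Theorem~4.6]{Schoof}, with the upper bound for Kronecker class numbers in \cite[Proposition~1.8]{Lenstra}.

\begin{classbound}
For every integer $\tau$, the number of $\F_q$-isomorphism classes of elliptic curves over $\F_q$ with trace $\tau$ is $O\left(\sqrt q\,(\log q)^2\right)$.
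\end{classbound}

\noindent If $\lambda\in\Lambda_\tau$, then $E_\lambda$ or its quadratic twist has trace $\tau$. Each $j$-invariant comes from at most six values of $\lambda$, so
\begin{equation}\label{H}
H:=\max_\tau|\Lambda_\tau|\ll\sqrt q\,(\log q)^2.
\end{equation}

\begin{definition}
A prime $\ell\nmid2q$ \emph{splits for $\tau$} if $z^2-\tau z+q$ has two distinct roots in $\F_\ell$.
\end{definition}

Suppose that $\ell$ splits for $\tau$ and that $\lambda\in\Lambda_\tau$. The characteristic polynomial of Frobenius on $E_\lambda[\ell]$ is $z^2\pm\tau z+q$, so Frobenius has exactly two eigenlines. Thus there are exactly two rational pairs of level $\ell$ with first entry $\lambda$.

The next lemma says that most traces have many small split primes. Shparlinski and Sutherland \cite{SS} prove finer results of this kind, but a simple variance computation suffices for us.

\begin{lemma}\label{split}
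Suppose that $11\leq X\leq q^{1/6}$. Let $L$ be the set of primes $\ell\neq p$ with $5\leq\ell\leq X$, and let $L_\tau$ be the set of those that split for $\tau$. Then the number of integers $\tau\in[0,2\sqrt q]$ with $|L_\tau|<|L|/10$ is $O\left(\sqrt q/|L|\right)$.
\end{lemma}

\begin{proof}
A prime $\ell\in L$ splits for $\tau$ exactly when $\tau\equiv z+q/z\pmod\ell$ for some $z\in\F_\ell^\times$ with $z^2\neq q$. Each such residue comes from two values of $z$. So the proportion $\delta_\ell$ of these residues satisfies
\[
\delta_\ell\geq\frac{\ell-3}{2\ell}\geq\frac15.
\]
Let $\xi_\ell(\tau)$ be $1-\delta_\ell$ if $\ell$ splits for $\tau$, and $-\delta_\ell$ otherwise. For $\ell\neq\ell'$, the function $\xi_\ell\xi_{\ell'}$ is bounded by $1$ in absolute value and has period $\ell\ell'$. By the Chinese remainder theorem its sum over a period is zero, so its sum over any interval is at most $X^2$. Hence
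\[
\sum_{0\leq\tau\leq2\sqrt q}\Bigg(\sum_{\ell\in L}\xi_\ell(\tau)\Bigg)^2
\leq(2\sqrt q+1)|L|+X^2|L|^2\ll\sqrt q\,|L|,
\]
where we used $X^2|L|\leq X^3\leq\sqrt q$. If $|L_\tau|<|L|/10$, then $\sum_\ell\xi_\ell(\tau)\leq|L_\tau|-|L|/5<-|L|/10$. So each such $\tau$ contributes at least $|L|^2/100$ to the left side.
\end{proof}

For $A\subseteq Y(\F_q)$, let $R_A(m)$ be the number of rational pairs $(\lambda,C)$ of level $m$ such that $\lambda$ and $\lambda/C$ both lie in $A$.

\begin{theorem}\label{pigeonhole}
Let $A\subseteq\Lambda_\tau$, and let $W$ be a nonempty finite set of primes that split for $\tau$. Then
\[
|A|^2\leq|\Lambda_\tau|\Bigg(\frac{|A|}{|W|}+\frac1{4|W|^2}\sum_{\substack{\ell,\ell'\in W\\\ell\neq\ell'}}R_A(\ell\ell')\Bigg).
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of rational pairs $(\lambda,C)$ with $\lambda\in A$ and $|C|\in W$, so that $|\Omega|=2|W||A|$. Let $\nu$ be the number of ordered choices of $(\lambda_1,C_1),(\lambda_2,C_2)\in\Omega$ with
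\[
\lambda_1/C_1=\lambda_2/C_2.
\]
By \eqref{sametrace}, the map $(\lambda,C)\mapsto\lambda/C$ sends $\Omega$ into $\Lambda_\tau$. The Cauchy--Schwarz inequality, applied to the sizes of its fibers, gives
\begin{equation}\label{CS}
4|W|^2|A|^2=|\Omega|^2\leq|\Lambda_\tau|\,\nu.
\end{equation}

Consider a choice counted by $\nu$. Put $\mu=\lambda_1/C_1$, and write $w(\lambda_2,C_2)=(\mu,C')$. The pair $(\mu,C')$ is rational, and it determines $(\lambda_2,C_2)$ because $w$ is an involution.

Suppose first that $|C_1|=|C_2|$. Once $(\lambda_1,C_1)$ is chosen, there are at most two possibilities for $C'$, since $\mu\in\Lambda_\tau$. So these choices contribute at most $2|\Omega|=4|W||A|$ to $\nu$.

Now fix distinct $\ell,\ell'\in W$, and suppose that $|C_1|=\ell$ and $|C_2|=\ell'$. The composite
\[
E_{\lambda_1}\xrightarrow{\ \varphi_{C_1}\ }E_\mu\xrightarrow{\ \varphi_{C'}\ }E_{\lambda_2}
\]
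preserves markings. Its kernel $C=\varphi_{C_1}^{-1}(C')$ is Galois-stable and has squarefree order $\ell\ell'$, so it is cyclic. Thus $(\lambda_1,C)$ is a rational pair with $\lambda_1/C=\lambda_2$, and it is counted by $R_A(\ell\ell')$. This pair determines the original choice: $C_1$ is the subgroup of $C$ of order $\ell$, and $C'=\varphi_{C_1}(C)$. Therefore
\[
\nu\leq4|W||A|+\sum_{\ell\neq\ell'}R_A(\ell\ell').
\]
Substituting this into \eqref{CS} completes the proof.
\end{proof}

\section{Applying the character sum and isogeny estimates}\label{final}

A large set of parameters with a common trace and a common pattern would contain many small isogenies, by Theorem~\ref{pigeonhole}. But few small isogenies preserve patterns, by Theorem~\ref{oncurve}. The next theorem makes this comparison precise.

\begin{theorem}\label{general}
Let $Q_1,\ldots,Q_n$ be independent polynomials over $\F_q$ of total degree $D$. The number of $(\lambda,\mu)\in Y(\F_q)^2$ with $|t(\lambda)|=|t(\mu)|$ and $\pi(\lambda)=\pi(\mu)$ is
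\[
O\left(\left(\frac{q^{3/2}}{2^n}+D^{1/3}q^{4/3}\right)(\log q)^5\right).
\]
\end{theorem}

\begin{proof}
Partition each $\Lambda_\tau$ by pattern, and call the parts \emph{cells}. We must bound $\sum_A|A|^2$, where $A$ runs over all cells. Set
\[
X=\left(\sqrt q/D\right)^{1/3},
\]
so that
\[
X\leq q^{1/6},\qquad X^2D\sqrt q=\frac qX,\qquad\text{and}\qquad\frac{q^{3/2}}X=D^{1/3}q^{4/3}.
\]
If $X<11$, then $\sum_A|A|^2\leq Hq\leq11Hq/X$, and we are done by \eqref{H}. So assume $X\geq11$, and let $L$ and $L_\tau$ be as in Lemma~\ref{split}. Chebyshev's estimate gives $|L|\gg X/\log q$. Call $\tau$, and each cell in $\Lambda_\tau$, \emph{good} if $|L_\tau|\geq|L|/10$, and \emph{bad} otherwise.

The cells in any one $\Lambda_\tau$ contribute at most $H^2$ in total. By Lemma~\ref{split} and \eqref{H},
\begin{equation}\label{bad}
\sum_{A\text{ bad}}|A|^2\ll\frac{H^2\sqrt q}{|L|}\ll\frac{q^{3/2}}X(\log q)^5.
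\end{equation}

If $A\subseteq\Lambda_\tau$ is good, we apply Theorem~\ref{pigeonhole} with $W=L_\tau$. All terms are nonnegative, so we may then extend the sum from $L_\tau$ to $L$, obtaining
\begin{equation}\label{onecell}
|A|^2\leq H\Bigg(\frac{10|A|}{|L|}+\frac{25}{|L|^2}\sum_{\substack{\ell,\ell'\in L\\\ell\neq\ell'}}R_A(\ell\ell')\Bigg).
\end{equation}
The range of summation no longer depends on $\tau$, so we can sum over all cells before estimating. The cells are disjoint and $\pi$ is constant on each of them. Hence $\sum_A|A|\leq q$, and Theorem~\ref{oncurve} gives
\[
\sum_AR_A(\ell\ell')\leq R(\ell\ell')\ll\frac q{2^n}+X^2D\sqrt q=\frac q{2^n}+\frac qX,
\]
since $\psi(\ell\ell')=(\ell+1)(\ell'+1)\leq2X^2$. Summing \eqref{onecell} over the good cells, we find
\begin{equation}\label{good}
\sum_{A\text{ good}}|A|^2\ll H\left(\frac q{|L|}+\frac q{2^n}+\frac qX\right)
\ll\left(\frac{q^{3/2}}{2^n}+\frac{q^{3/2}}X\right)(\log q)^3.
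\end{equation}
Adding \eqref{bad} and \eqref{good} proves the theorem.
\end{proof}

It remains to choose how far to follow the critical orbit.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $q>2^8$. Let $n\geq1$ be the integer with $2^n\leq q^{1/8}<2^{n+1}$, and let
\[
Q_j(\lambda)=G_j(-2\lambda)\qquad\text{for }1\leq j\leq n.
\]
By the Independence Lemma, these polynomials are independent. Their total degree is $D=2^{n+1}-2<2q^{1/8}$.

At most $4q$ elements $(a,b)\in\F_q^2$ have an entry in $\{0,-2\}$. For any other $(a,b)$ with $\Gamma_a\simeq\Gamma_b$, Theorem~\ref{invariants} shows that $(-a/2,-b/2)$ is counted in Theorem~\ref{general}. Therefore
\[
P(q)\ll q+\left(q^{3/2-1/8}+q^{1/24+4/3}\right)(\log q)^5\ll q^{11/8}(\log q)^5.
\]
Finally, partition $\F_q$ by the isomorphism class of $\Gamma_a$, and let $k_1,\ldots,k_{N(q)}$ be the sizes of the parts. Then $\sum_ik_i=q$ and $\sum_ik_i^2=P(q)$. By the Cauchy--Schwarz inequality,
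\[
N(q)\geq\frac{q^2}{P(q)}\gg\frac{q^{5/8}}{(\log q)^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{average}]
Let $p\leq T$ be an odd prime. Each residue class modulo $p$ contains at most $2B/p$ elements of $\{1,\ldots,B\}$. So the proportion of tuples for which two of the graphs are isomorphic modulo $p$ is at most
\[
\binom M2\frac{4P(p)}{p^2}\ll M^2p^{-5/8}(\log p)^5.
\]
Now sum over $p$, using $\sum_{p\leq T}p^{-5/8}\ll T^{3/8}/\log T$. The prime $2$ adds at most $1$ to the average.
\end{proof}

\begin{remark}
The bound on $P(q)$ also describes a typical parameter. For any $\epsilon>0$, all but $O\left(q^{1-\epsilon}(\log q)^5\right)$ values of $a\in\F_q$ share their graph with at most $q^{3/8+\epsilon}$ parameters. For an arbitrary $a$, we obtain only the bound $O\left(\sqrt q\,(\log q)^2\right)$, which follows from Theorem~\ref{invariants} and \eqref{H}.
\end{remark}

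\end{document}
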